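\documentclass[aps,prb,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}
\title{Absence of an isothermal sound window in liquid nickel: a memory function study}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liquid metals conduct heat so well that their sound modes have long been expected to turn isothermal at wavevectors of a fraction of nm$^{-1}$. X-ray scattering on molten nickel found no such regime down to 2 nm$^{-1}$, but could not exclude it at longer wavelengths. We show that it is removed by the finite rate of heat exchange between ions and electrons. Within generalized hydrodynamics we derive a lower bound on the sound velocity which holds at every wavevector, for any spectrum of viscous relaxation times, and for nonthermal electrons. Electronic conduction can make sound isothermal only if one material velocity, $u$, greatly exceeds the speed of sound. In nearly free electron metals the strength of the electron-ion interaction cancels from $u$. Published data for Ni, Cu and Al put $u$ at about one third of the isothermal speed. Consequences for the quasielastic line and for molecular dynamics are derived.
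\end{abstract}
\maketitle

\section{INTRODUCTION}

Neutron and X-ray spectroscopy have followed the acoustic modes of many liquid metals up to THz frequencies, yet it is still unclear whether the compressions in these waves are adiabatic or isothermal. The usual argument, found in Faber's monograph,\cite{Faber} compares the sound frequency with the thermal rate $D_TQ^2$, where $D_T$ is the thermal diffusivity and $Q$ the wavevector. In a metal the thermal rate prevails above a few tenths of nm$^{-1}$. The velocity should then fall from the adiabatic value $c_S$ to the isothermal value $c_T=c_S/\sqrt\gamma$, with $\gamma=C_P/C_V$. On this basis an isothermal window was conjectured for $0.2\lesssim Q\lesssim3$ nm$^{-1}$,\cite{RMP} and inelastic X-ray scattering (IXS) data have been interpreted accordingly.\cite{Comment,Monaco}

Liquid Ni, with $\gamma\approx1.9$, is the natural test case. Neutron data suggested an approach to $c_T$,\cite{Bermejo} whereas molecular dynamics (MD) gave $c_S$.\cite{Ruiz} The IXS experiment of Cazzato \emph{et al.}\cite{Cazzato} found adiabatic sound down to 2 nm$^{-1}$. Its authors left open the possibility of a crossover at smaller, inaccessible wavevectors. Simulations, including later \emph{ab initio} ones,\cite{delRio} cannot decide the matter, because Born-Oppenheimer dynamics contains no electronic heat conduction.

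The usual argument omits one step. The heat of compression is stored mostly in the ions, and must be handed to the electrons before they can carry it away. The corresponding coupling $G$ is familiar from the two-temperature model,\cite{Kaganov,Allen} and has been computed for liquid metals by Simoni and Daligault.\cite{SD,DS} Within that model, Maznev \emph{et al.}\cite{Maznev} showed that the exchange slows the decay of short period thermal gratings in solid metals. Sound with isothermal electrons and adiabatic ions is standard in plasma physics,\cite{Braginskii} and Langevin friction has been added to simulations of ionic spectra in warm dense matter.\cite{Mabey} To our knowledge, these ideas have not been used to settle the existence of the window in liquid metals.

Here we do so analytically, with the following results:
\begin{itemize}
\item a lower bound on the sound velocity at all $Q$, Eq.~(\ref{eq:main}). Electronic conduction is controlled by $u=\sqrt{G\kappa_e}/2C_i$, where $\kappa_e$ is the electronic thermal conductivity and $C_i$ the ionic heat capacity per unit volume;
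\item an expression for $u$ in nearly free electron metals, Eq.~(\ref{eq:universal}), from which the scattering strength drops out;
\item for Ni, a velocity above about 3.7 km/s for all $Q\le1$ nm$^{-1}$, and above 3.5 km/s throughout the conjectured window, against $c_S=4.0$ and $c_T=2.9$ km/s.
\end{itemize}

\section{THEORETICAL BACKGROUND: HEAT EXCHANGE BETWEEN IONS AND ELECTRONS}
\label{sec:background}

In generalized hydrodynamics\cite{RMP} the Laplace transform of the intermediate scattering function is
\begin{equation}
\frac{F(Q,s)}{S(Q)}=\left[s+\frac{c_T^2Q^2}{s+M_\eta(s)+M_{th}(s)}\right]^{-1},
\label{eq:F}
\end{equation}
where $S(Q)$ is the static structure factor, and $M_\eta$ and $M_{th}$ are the viscous and thermal memory functions. A sound mode is a pair of non-real poles $s,s^*$. We define its frequency and velocity by $\Omega=|s|=cQ$, so that $\Omega$ is the frequency parameter of the corresponding damped harmonic oscillator. The isothermal window follows from the one-temperature form
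\begin{equation}
M_{th}(s)=\frac{(c_S^2-c_T^2)Q^2}{s+\gamma D_TQ^2}.
\label{eq:oneT}
\end{equation}

To go beyond it, let $x=\delta\rho/\rho$ be the relative fluctuation of the mass density and $\theta$ the fluctuation of the ionic temperature. We write the isotropic part of the electron distribution as $f_0+(\partial f_0/\partial T)\phi(\epsilon)$, where $f_0$ is the Fermi function. Thus $\phi(\epsilon)$ is a temperature shift which may depend on the energy. Brackets $\langle\cdots\rangle$ denote the average over $\epsilon$, weighted by the contribution to the electronic heat capacity $C_e=C_V-C_i$. We assume that:
\begin{enumerate}
\item the ions have a local temperature, and a thermal conductivity $\kappa_i=C_iD_i$ of their own. As in Eq.~(\ref{eq:F}), there is no cross memory between viscous and thermal processes. Thermoelectric effects are neglected.
\item the viscous memory is relaxational,
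\begin{equation}
M_\eta(s)=\Gamma_\eta+Q^2\int_0^\infty\frac{d\mu_\eta(z)}{s+z},
\label{eq:visc}
\end{equation}
with $\Gamma_\eta\ge0$ and $d\mu_\eta\ge0$ depending arbitrarily on $Q$. This covers the Newtonian, viscoelastic and two-time models, and any instantaneous electronic drag.
\item inelastic collisions are local and are described by a linearized Boltzmann operator $A$. By detailed balance, $A$ is symmetric and non-negative with respect to $\langle\cdots\rangle$. It may contain electron-electron scattering of any strength.
\item electron transport erases $\phi$ at an energy independent rate $R(Q)$, with
\begin{equation}
0<C_eR\le\kappa_eQ^2 .
\label{eq:R}
\end{equation}
\end{enumerate}
Equality in Eq.~(\ref{eq:R}) is Fourier's law, and the inequality allows for a long mean free path $\ell$. Indeed, for isotropic elastic scattering with a time $\tau$ much shorter than the acoustic and inelastic times, the angular average of the Boltzmann equation gives $R\tau=Q\ell/\arctan(Q\ell)-1$. This is at most the Fourier value $Q^2\ell^2/3$, since $\arctan z\ge z/(1+z^2/3)$ for $z\ge0$.

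A Fermi distribution at the ionic temperature is unaffected by collisions, so that $A$ acts on $\theta-\phi$. With $g_i$ and $g_e$ the Gr\"uneisen parameters of ions and electrons, the linearized equations are
\begin{align}
\ddot x&=-c_T^2Q^2x-M_\eta*\dot x-\frac{Q^2}{\rho}\big(C_ig_i\theta+C_eg_e\langle\phi\rangle\big),\label{eq:x}\\
\dot\theta&=g_iT\dot x-D_iQ^2\theta-\frac{C_e}{C_i}\langle A(\theta-\phi)\rangle,\label{eq:theta}\\
\dot\phi&=g_eT\dot x-R\phi+A(\theta-\phi),\label{eq:phi}
\end{align}
where $*$ is a convolution in time. For a function $h$, we write $\langle h(A)\rangle$ for the average of $h(A)$ applied to the constant function 1. By the spectral theorem, this is the mean of $h(a)$ over a probability distribution of rates $a\ge0$. The electron-ion coupling is the heat flow per unit volume and unit temperature difference for thermal electrons, that is
\begin{equation}
G=C_e\langle A\rangle .
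\label{eq:G}
\end{equation}
The two-temperature model is the special case in which $\phi$ is constant and $A=G/C_e$.

Finally, we define for $0\le p\le1$
\begin{equation}
\Delta(p)=\frac{T}{\rho}\,\frac{(C_ig_i+pC_eg_e)^2}{C_i+pC_e},\qquad \Delta_m=\min_p\Delta(p).
\label{eq:Delta}
\end{equation}
Thermodynamics gives $\Delta(1)=c_S^2-c_T^2$, while $\Delta(0)$ is the same excess for adiabatic ions and isothermal electrons. If $0\le g_e\le g_i$, the mean $(C_ig_i+pC_eg_e)/(C_i+pC_e)$ is smallest at $p=1$, where it equals the total Gr\"uneisen parameter $g$. In that case $\Delta(p)\ge Tg^2C_i/\rho$, and therefore
\begin{equation}
\Delta_m\ge\frac{C_i}{C_V}\,(c_S^2-c_T^2).
\label{eq:Deltam}
\end{equation}
In simple metals $C_e/C_V$ is a few percent, and $\Delta_m$ is almost the whole adiabatic excess.

\section{THE CALCULATION}

We collect the temperatures in a vector $y=(\theta,\phi)$, with scalar product
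\[
(y|y')=C_i\theta\theta'+C_e\langle\phi\phi'\rangle .
\]
Equations (\ref{eq:theta}) and (\ref{eq:phi}) become $\dot y=-Ky+T\dot x\,b$, with $b=(g_i,g_e)$. The operator $K$ is symmetric and positive, since
\begin{align*}
(y'|Ky)={}&\kappa_iQ^2\theta'\theta+C_eR\langle\phi'\phi\rangle\\
&+C_e\langle(\theta'-\phi')A(\theta-\phi)\rangle .
\end{align*}
At equal times the density is uncorrelated with the velocity and the temperatures, so we solve with $\dot x(0)=0$ and $y(0)=0$. Substitution in Eq.~(\ref{eq:x}) gives Eq.~(\ref{eq:F}) with
\begin{equation}
\frac{M_{th}(s)}{Q^2}=\frac{T}{\rho}\,(b|(s+K)^{-1}b)=\int_0^\infty\frac{d\mu_{th}(z)}{s+z},
\label{eq:Mth}
\end{equation}
where $d\mu_{th}\ge0$.

The spectrum of $K$ depends on the unknown details of $A$. It can nevertheless be controlled with a single vector, the steady response of the electrons to a unit ionic temperature:
\[
f=(1,P1),\qquad P=\frac{A}{A+R},\qquad p=\langle P\rangle .
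\]
Because $A(1-P)=RP$, the electronic component of $Kf$ vanishes:
\begin{equation}
Kf=(\lambda_0,0),\qquad \lambda_0=D_iQ^2+\frac{C_eRp}{C_i}.
\end{equation}
Since $0\le P\le1$, we have $\langle P^2\rangle\le p\le1$, and hence
\begin{equation}
\begin{aligned}
(b|f)&=C_ig_i+pC_eg_e, & (f|f)&\le C_i+pC_e,\\
(f|Kf)&=C_i\lambda_0, & (Kf|Kf)&=C_i\lambda_0^2 .
\end{aligned}
\label{eq:products}
\end{equation}
The function $a/(a+R)$ is concave, so Jensen's inequality and Eq.~(\ref{eq:G}) give $p\le G/(G+C_eR)$. Together with Eq.~(\ref{eq:R}), this yields
\begin{equation}
\lambda_0\le\lambda(Q)\equiv D_iQ^2+\frac{G}{C_i}\,\frac{Q^2}{Q^2+Q_*^2},
\label{eq:lambda}
\end{equation}
where $Q_*=\sqrt{G/\kappa_e}$. The last term describes two thermal resistances in series. Incomplete thermalization and ballistic transport can only reduce the rate below this value. Using $Q^2+Q_*^2\ge2QQ_*$, we find
\begin{equation}
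w(Q)\equiv\frac{\lambda(Q)}{Q}\le u+D_iQ,\qquad u=\frac{\sqrt{G\kappa_e}}{2C_i}.
\label{eq:u}
\end{equation}

At a real frequency $\omega$, the thermal contribution to the elastic modulus, divided by $\rho$, is
\begin{equation}
B(\omega)=\int\frac{\omega^2\,d\mu_{th}(z)}{\omega^2+z^2}=\frac{T}{\rho}\,(b|W^{-1}b),
\end{equation}
with $W=1+K^2/\omega^2$. The Schwarz inequality gives $(b|f)^2\le(b|W^{-1}b)(f|Wf)$. From Eqs.~(\ref{eq:products}) and (\ref{eq:lambda}), $(f|Wf)\le(C_i+pC_e)(1+\lambda^2/\omega^2)$. Therefore
\begin{equation}
B(\omega)\ge\frac{\Delta(p)}{1+\lambda^2/\omega^2}\ge\frac{\Delta_m}{1+\lambda^2/\omega^2}.
\label{eq:B}
\end{equation}

It remains to pass from real frequencies to the poles, which need not be weakly damped. With $\mu=\mu_\eta+\mu_{th}$, a non-real pole of Eq.~(\ref{eq:F}) satisfies
\begin{equation}
s+\frac{c_T^2Q^2}{s}+\Gamma_\eta+Q^2\int\frac{d\mu(z)}{s+z}=0 .
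\label{eq:pole}
\end{equation}
For $\mathrm{Re}\,s>0$ the left side has a positive real part. Hence $\mathrm{Re}\,s\le0$, and $|s+z|^2\le\Omega^2+z^2$ for all $z\ge0$. The imaginary part of Eq.~(\ref{eq:pole}), multiplied by $c^2/\mathrm{Im}\,s$, now gives
\[
c^2-c_T^2=\int\frac{\Omega^2\,d\mu(z)}{|s+z|^2}\ge B(\Omega).
\]
Combining this with Eqs.~(\ref{eq:u}) and (\ref{eq:B}), we conclude that every sound mode obeys
\begin{equation}
c^2-c_T^2\ge\frac{\Delta_m}{1+w^2/c^2}\ge\frac{\Delta_m}{1+(u+D_iQ)^2/c^2}.
\label{eq:main}
\end{equation}
With $c_m^2=c_T^2+\Delta_m$, the first inequality is equivalent to $c\ge c_{\min}$, where
\begin{equation}
2c_{\min}^2=c_m^2-w^2+\sqrt{(c_m^2-w^2)^2+4c_T^2w^2}.
\label{eq:cmin}
\end{equation}
This bound decreases from $c_m$ to $c_T$ as $w$ increases.

A solvable limit shows that $u$ is the correct scale. Take the two-temperature model with Fourier conduction, $M_\eta=0$ and $C_e\to0$. Then $M_{th}=(c_S^2-c_T^2)Q^2/(s+\lambda)$, and the poles are the roots of
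\[
s^3+\lambda s^2+c_S^2Q^2s+\lambda c_T^2Q^2=(s+\Gamma_C)(s^2+\Gamma_Ls+\Omega^2).
\]
Comparing coefficients, with $\xi=c_T^2/c^2$, we obtain
\begin{equation}
\Gamma_C=\lambda\xi,\quad\Gamma_L=\lambda(1-\xi),\quad c_S^2-c^2=w^2\xi(1-\xi).
\label{eq:widths}
\end{equation}
The pair is non-real for $\gamma<9$, because $\Gamma_L^2/\Omega^2=\gamma+1-\gamma\xi-1/\xi\le(\sqrt\gamma-1)^2$. The last of Eqs.~(\ref{eq:widths}) can be rearranged as
\begin{equation}
\frac{c^2-c_T^2}{c_S^2-c_T^2}=\frac{1}{1+\xi w^2/c^2}\le\frac{1}{1+w^2/(\gamma c_S^2)}.
\label{eq:exact}
\end{equation}
The equality differs from the first bound in Eq.~(\ref{eq:main}) only by the factor $\xi$, which lies between $1/\gamma$ and 1. Since $w(Q_*)\ge u$, isothermal sound does occur in this limit when $u\gg c_S$.

\section{RESULTS AND DISCUSSION}

Equation (\ref{eq:main}) changes the criterion for isothermal sound. In the one-temperature theory the ratio of thermal rate to frequency grows without limit, and any metal eventually crosses over. In the present theory the electronic part of that ratio never exceeds $u/c$. A window would open at $Q\sim cC_i/\kappa_e$, as in Faber's argument, and close at $Q\sim G/(cC_i)$, where the period becomes too short for heat to reach the electrons. The upper limit is $4u^2/c^2$ times the lower one, so for $u<c/2$ there is no such interval.

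One might expect a metal with strong electron-ion coupling to have a large $u$. However, the collisions which transfer heat to the electrons also impede their motion. Consider a nearly free electron metal with ionic density $n$, ionic mass $m_i$ and electron density $Zn$. The coupling is $G=3nk_B\zeta$, where $\zeta$ is the mean diagonal element of the electronic friction tensor.\cite{DS} To second order in the screened pseudopotential, a diagonal element involves one ion only. It therefore has the single scatterer value\cite{Echenique} $m_i\zeta=Znm_ev_F\sigma_{tr}$. Here $m_e$ is the electron mass, $v_F$ the Fermi velocity and $\sigma_{tr}=\int(1-\cos\vartheta)\,d\sigma$ the transport cross section.

To the same order, Ziman's formula\cite{Ziman} reads $1/\tau=nv_F\sigma_{tr}\bar S$, where
\[
\bar S=\frac{1}{\sigma_{tr}}\int S\!\left(2k_F\sin\frac\vartheta2\right)(1-\cos\vartheta)\,d\sigma
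\]
is a mean of the structure factor up to twice the Fermi wavevector. The Wiedemann-Franz law gives $\kappa_e=\pi^2Znk_B^2T\tau/(3m_e)$. Multiplying by $G$, we find
\begin{equation}
G\kappa_e=\frac{\pi^2Z^2n^2k_B^3T}{m_i\bar S}.
\end{equation}
The cross section cancels, as it does in the known relation between friction and resistivity for adsorbates.\cite{Persson} The compressibility sum rule $S(0)=k_BT/(m_ic_T^2)$ then gives
\begin{equation}
\frac{u}{c_T}=\frac{\pi Z}{2}\,\frac{nk_B}{C_i}\sqrt{\frac{S(0)}{\bar S}} .
\label{eq:universal}
\end{equation}

Near melting $C_i\approx3nk_B$, and the structure factor rises from a very small value at the origin, so that $\bar S\ge S(0)$. Under these two conditions $u\le(\pi Z/6)c_T$, whatever the form of the weak pseudopotential. Where ionic conduction is negligible, Eq.~(\ref{eq:main}) shows that the fraction of $\Delta_m$ which can be lost is at most $u^2/(u^2+c_T^2)$. For $Z=1$ this is at most $\pi^2/(36+\pi^2)<22\%$. The window is thus excluded for the alkali metals near melting, without any knowledge of $G$ or $\kappa_e$, even though their thermal diffusivities are among the largest known.

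\begin{table}
\caption{Parameters of liquid metals near melting. $G$ is in $10^{17}$ W m$^{-3}$K$^{-1}$, $\kappa_e$ in W m$^{-1}$K$^{-1}$, $C_i$ in $10^6$ J m$^{-3}$K$^{-1}$, and velocities in km/s. $G$ is from Ref.~\onlinecite{SD}, for disordered Ni and Cu at the solid density and for Al with the 25\% reduction on melting reported there. $\kappa_e$ and $c_T$ follow from rounded tabulated data.\cite{Cazzato,Iida} For Al and Cu we set $C_i=3nk_B$; for Ni see the text.}
\label{tab:u}
\begin{center}
\begin{tabular}{lcccccc}
\hline
Sample&$G$&$\kappa_e$&$C_i$&$c_T$&$u$&$u/c_T$\\
\hline
Al&3.5&91&2.2&4.0&1.28&0.32\\
Cu&2&165&3.1&3.0&0.93&0.31\\
Ni&3.1&56&2.3&2.9&0.90&0.31\\
\hline
\end{tabular}
\end{center}
\end{table}

For polyvalent metals the value of $\bar S$ matters, and for transition metals weak scattering theory does not apply. Equation (\ref{eq:main}) does not rely on that theory, and we can use first principles values of $G$ instead. Table \ref{tab:u} shows that $u\approx0.3\,c_T$ in Al, Cu and Ni. Electronic conduction alone therefore removes less than 10\% of $\Delta_m$ at any wavevector. A tenfold increase of $G$ would be needed merely to reach $u=c_T$. For Al the tabulated values correspond to $\bar S\approx0.4$ in Eq.~(\ref{eq:universal}), against $S(0)\approx0.02$.

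We now turn to Ni in detail. We adopt $\gamma=1.88$ and $D_T=9.6$ nm$^2$/ps from Ref.~\onlinecite{Cazzato}, together with $c_S=4.0$ km/s and $C_P=5.8\times10^6$ J m$^{-3}$K$^{-1}$. These give $c_T=2.92$ km/s, $\kappa_e\approx C_PD_T$ and $g\approx3.3$. Three further inputs are estimates:
\begin{itemize}
\item $C_e=C_V/4$, of the order calculated for Ni at this temperature.\cite{Lin} The resulting $C_i$ is well below $3nk_B$, which increases $w$ and so favors isothermal sound.
\item $0\le g_e\le g$, as suggested by the value $g_e\approx2$ of the solid.\cite{Barron} Equation (\ref{eq:Deltam}) then gives $c_m\ge3.75$ km/s.
\item $\kappa_i\approx1.5\,k_Bn^{2/3}c_S\approx1.5$ W m$^{-1}$K$^{-1}$. This is Bridgman's scaling,\cite{Khrapak} with the prefactor of liquid argon.
\end{itemize}
It follows that $G/C_i=0.134$ ps$^{-1}$, $Q_*=0.074$ nm$^{-1}$ and $D_i=0.65$ nm$^2$/ps.

\begin{table}
\caption{Thermal rates (ps$^{-1}$) and sound velocities (km/s) in liquid Ni. $c_{1T}$ is the inviscid one-temperature result, from the equality in Eq.~(\ref{eq:exact}) with $w=\gamma D_TQ$. $c_{\min}$ is the bound from Eqs.~(\ref{eq:Deltam}) and (\ref{eq:cmin}), valid for any viscous memory of the form (\ref{eq:visc}). For comparison, $c_S=4.00$ and $c_T=2.92$ km/s.}
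\label{tab:Ni}
\begin{center}
\begin{tabular}{ccccc}
\hline
$Q$ [nm$^{-1}$]&$\gamma D_TQ^2$&$\lambda(Q)$&$c_{1T}$&$c_{\min}$\\
\hline
0.1&0.18&0.093&3.90&3.71\\
0.2&0.72&0.144&3.61&3.73\\
0.5&4.5&0.294&3.06&3.74\\
1&18&0.78&2.95&3.72\\
2&72&2.7&2.93&3.66\\
3&162&6.0&2.92&3.57\\
\hline
\end{tabular}
\end{center}
\end{table}

The outcome is reported in Table \ref{tab:Ni}. The one-temperature velocity has almost reached $c_T$ at 0.5 nm$^{-1}$, while the bound stays close to $c_m$. The remaining difference from $c_S$, about 6\%, allows for the electrons themselves becoming isothermal.

The wavevectors between the rows are covered as well. For $Q\le0.2$ nm$^{-1}$, Eq.~(\ref{eq:u}) gives $w\le1.03$ km/s. At larger $Q$ we use $w\le G/(C_iQ)+D_iQ$, which is convex in $Q$. It is below 0.81 km/s between 0.2 and 1 nm$^{-1}$, and below 2.0 km/s between 1 and 3 nm$^{-1}$. Hence
\begin{equation}
\begin{aligned}
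c&\ge3.70\ \mathrm{km/s}\quad\text{for }0<Q\le1\ \mathrm{nm^{-1}},\\
c&\ge3.57\ \mathrm{km/s}\quad\text{for }0<Q\le3\ \mathrm{nm^{-1}}.
\end{aligned}
\end{equation}
This range overlaps the one measured in Ref.~\onlinecite{Cazzato}, and leaves no room for a crossover hidden below it.

The last digit of these figures is less certain than the inputs allow, but the conclusion tolerates large errors. With $G$ ten times larger, $w<3.2$ km/s and $c>3.3$ km/s for all $Q\le3$ nm$^{-1}$. Doubling $\kappa_i$ instead lowers the entries at 1 and 3 nm$^{-1}$ to 3.65 and 3.28 km/s. The bound does lose its force for $Q\gtrsim c/D_i\approx6$ nm$^{-1}$. Thermal relaxation there is due to the ions, as in an insulating liquid, and is unrelated to the metallic value of $D_T$.

The same vector $f$ constrains the quasielastic line. The Schwarz inequality gives $(b|K^{-1}b)\ge(b|f)^2/(f|Kf)$, so that $M_{th}(0)\ge Q^2\Delta_m/\lambda$. Since $\pi S(Q,\omega=0)=F(Q,s=0)$, we obtain
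\begin{equation}
\frac{S(Q,\omega=0)}{S(Q)}\ge\frac{1}{\pi c_T^2}\left[\frac{M_\eta(0)}{Q^2}+\frac{\Delta_m}{\lambda(Q)}\right].
\end{equation}
For Ni at 0.5 and 2 nm$^{-1}$, the thermal term is at least 11 and 19 times the one predicted by Eq.~(\ref{eq:oneT}). A thermal central peak therefore survives where the one-temperature theory has broadened it away.

In the solvable limit, for $Q\gg Q_*$ and $w\ll c$, Eq.~(\ref{eq:widths}) gives the half width of this peak and the thermal damping of sound:
\begin{equation}
\Gamma_C\simeq\frac{G+\kappa_iQ^2}{C_P},\qquad\Gamma_L\simeq(\gamma-1)\Gamma_C .
\end{equation}
Neither contains $\kappa_e$. The intercept of $\Gamma_C$ against $Q^2$, of order 0.05 meV for Ni, offers a test of the theory and a way to measure $G$ in an equilibrium melt.

This narrowing agrees qualitatively with the weak $Q$ dependence of the linewidth reported in Ref.~\onlinecite{Cazzato}. We attempt no fit, because structural relaxation also contributes to the measured line. In the debate on the origin of that line, a thermal diffusivity falling as $Q^{-2}$ was considered physically implausible.\cite{Singh,Comment} The electronic part of $\lambda/Q^2$ falls in just this way above $Q_*$, although this does not make the whole line thermal.

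Finally, we can explain why simulations without electronic conduction agree with IXS. Let $p(s)=\langle A/(s+R+A)\rangle$. Solving Eq.~(\ref{eq:phi}) for $\phi$ and inserting it in Eqs.~(\ref{eq:x}) and (\ref{eq:theta}) gives exactly
\begin{equation}
M_{th}(s)=\frac{Q^2\Delta(0)(1+\delta)^2}{s+D_iQ^2+\nu}+M_e ,
\label{eq:BO}
\end{equation}
where
\begin{gather*}
\nu=\frac{C_e}{C_i}(s+R)\,p(s),\qquad\delta=\frac{C_eg_e}{C_ig_i}\,p(s),\\
M_e=\frac{TQ^2C_eg_e^2}{\rho}\,\big\langle(s+R+A)^{-1}\big\rangle .
\end{gather*}
Born-Oppenheimer dynamics at fixed electron temperature corresponds to $\nu=\delta=M_e=0$. For $\mathrm{Re}\,s\ge0$ and $a\ge0$ we have $|s+R+a|\ge|s+R|\ge R$. Equation (\ref{eq:G}) then implies
\begin{equation}
|\nu|\le\frac{G}{C_i},\quad|\delta|\le\Big|\frac{g_e}{g_i}\Big|\frac{G}{C_iR},\quad|M_e|\le\frac{TQ^2C_eg_e^2}{\rho R}.
\end{equation}
In Ni the mean free path is short, and we take $C_eR\simeq\kappa_eQ^2$. At $Q=2$ nm$^{-1}$ and $s=ic_SQ$, these three terms change $M_{th}$ by at most about 1.6\%, 0.1\% and 1\%, respectively. Already at the smallest wavevector of the IXS experiment, the thermal memory function of the metal equals that of the Born-Oppenheimer fluid to about 3\%.

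\section{CONCLUSIONS}

We have derived a lower bound on the sound velocity of a liquid metal which takes into account the finite rate of heat exchange between ions and electrons. It is exact under the four assumptions of Sec.~\ref{sec:background}, and requires neither weak damping nor an electron temperature. An isothermal window of electronic origin needs $\sqrt{G\kappa_e}/2C_i$ to be much larger than the speed of sound. This condition fails for the alkali metals near melting within weak scattering theory, and for Al, Cu and Ni with published first principles couplings.

For Ni, the absence of isothermal sound observed above 2 nm$^{-1}$ is thereby explained, and extended to all smaller wavevectors. The numerical bounds rest on a calculated $G$ and on estimates of $C_e$, $g_e$ and $\kappa_i$, and no new data are reported. A measurement near 0.5 nm$^{-1}$, where the thermal rates of the two theories differ by a factor of fifteen, would provide a direct test.

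\end{document}
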